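\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}_+}
\newcommand{\re}{\operatorname{Re}}

\title{Feedback Capacity of Continuous-Time Stationary Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the feedback capacity of the continuous-time channel $\boldsymbol y(t)=\boldsymbol x(t)+\boldsymbol z(t)$ under average power constraint $P$, for stationary Gaussian noise $\boldsymbol z$ with an arbitrary spectral density. This extends the theorem of Su, Han and Shamai on ARMA(1,1) noise. If $H$ is the minimum-phase factor of the spectral density, the capacity is the supremum of $\sum_j\re s_j$ over finite conjugation-invariant sets $\{s_j\}$ in the right half-plane such that
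$$
v^*\Gamma^{-1}v\le P,\qquad v_j=H(s_j),\qquad \Gamma_{jk}=(s_j+\bar s_k)^{-1}.
$$

For rational spectra of any order, this reduces to one semidefinite program. We also give a necessary and sufficient condition for a root of $2xH(x)^2=P$ to be the capacity. It holds for an infinite-dimensional cone of spectra, which includes fractional Brownian noise with Hurst index below $1/2$. Finally, for spectra with a positive limit at infinity we characterize when feedback increases capacity, and we prove a sharp substitute for the half-bit bound.
\end{abstract}

\section{Introduction}
The subject of this paper is the continuous-time additive colored Gaussian noise (ACGN) channel $\boldsymbol y(t)=\boldsymbol x(t)+\boldsymbol z(t)$, which we treat in the integrated form
\begin{equation}\label{channel}
Y(t)=\int_0^tX(u)du+Z(t),\qquad t\ge0.
\end{equation}
Here $Z$ is a zero-mean Gaussian process with continuous paths, stationary increments and $Z(0)=0$. It has an even spectral density $S\ge0$ with $\int S(\omega)(1+\omega^2)^{-1}d\omega<\infty$, normalized so that
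$$
\E\left|\int f\,dZ\right|^2=\frac1{2\pi}\int_{\mathbb R}\left|\int f(t)e^{-i\omega t}dt\right|^2S(\omega)d\omega
$$
for test functions $f$. Standard Brownian motion corresponds to $S\equiv1$. We assume the Paley--Wiener condition
\begin{equation}\label{PW}
\int_{\mathbb R}\frac{|\log S(\omega)|}{1+\omega^2}d\omega<\infty,
\end{equation}
since the capacity is otherwise infinite (Remark \ref{rem-PW}).

An $(M,T)$ feedback code with power $P$ has three parts:
\begin{itemize}
\item[($a$)] A message $W$, uniform on $\{1,\dots,M\}$ and independent of $Z$.
\item[($b$)] An encoder $X(t)=g_t(W,Y_0^t)$ for which (\ref{channel}) has a unique solution, causally determined by $(W,Z)$, and $\int_0^T\E[X^2(t)]dt\le PT$.
\item[($c$)] A decoder that estimates $W$ from $Y_0^T$.
\end{itemize}
The feedback capacity $C_{fb}(P)$ is the supremum of the rates $R$ for which there are $(\lfloor e^{RT}\rfloor,T)$ codes whose error probability vanishes as $T\to\infty$. Restricting to encoders $X(t)=g_t(W)$ defines $C_{nfb}(P)$.

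The earlier results closest to ours fall into two groups.
\begin{itemize}
\item[1.] In continuous time, $C_{fb}(P)=P/2$ for white noise \cite{KZZ}. Ihara \cite{Ihara80,Ihara90} studied noise equivalent to Brownian motion and showed that Gaussian inputs with additive feedback are optimal. Su, Han and Shamai \cite[Theorem 5.1]{SHS} solved the ARMA(1,1) case
\begin{equation}\label{arma11}
S(\omega)=\frac{\omega^2+a^2}{\omega^2+\kappa^2},\qquad a=|\kappa+\lambda|,\quad\kappa>0.
\end{equation}
They found that $C_{fb}(P)=P/2$ if $a\ge\kappa$, and that $C_{fb}(P)$ is the positive root of $P(x+\kappa)^2=2x(x+a)^2$ if $a<\kappa$. Their converse samples the channel and applies the discrete-time ARMA(1,1) formula. We know of no other colored stationary noise for which a finite feedback capacity has been computed.
\item[2.] In discrete time, Kim \cite{Kim} derived a variational formula from the block formula of Cover and Pombra \cite{CP}. His reduction to pure feedback filters had a gap \cite{DO}, recently closed by Fay and Sabag \cite{FS} for rational spectra and by Su, Xu and Han \cite{SXH} in general. For state-space noise, the capacity is the value of a convex program \cite{Gattami,SKH}. The first-order Schalkwijk--Kailath (SK) scheme \cite{SK} can be suboptimal for AR(2) noise \cite{SHS2}.
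\end{itemize}

Our main result (Theorem \ref{main}) is the formula stated in the abstract. It needs no rationality, smoothness or boundedness of $S$, and $Z$ need not be equivalent to a Brownian motion. The converse uses neither sampling nor a discrete-time capacity theorem. It attaches a bounded analytic function to each code, and bounds the mutual information by the behavior of that function at infinity.

We then evaluate the formula. Theorem \ref{criterion} decides exactly when the first-order SK scheme is optimal. Theorem \ref{closed} deduces a closed form for every sum of independent noises of type (\ref{arma11}) with $a\le\kappa$, and for continuous mixtures of them. For instance, if $Z$ is a standard fractional Brownian motion with Hurst index $\nu\le1/2$, then
\begin{equation}\label{fbm}
C_{fb}(P)=\left(\frac{P}{2\,\Gamma(2\nu+1)\sin\pi\nu}\right)^{1/(2-2\nu)}.
\end{equation}

These results bear on the three problems posed at the end of \cite{SHS}. For rational spectra we obtain a semidefinite program (Theorem \ref{sdp}). For spectra with a positive limit at infinity we determine when feedback increases capacity (Theorem \ref{effect}). We also show that a bounded increasing spectrum need not make the time-invariant first-order SK scheme optimal (Example \ref{counter}).

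Section \ref{sec-not} fixes notation, and Section \ref{sec-sk} introduces SK schemes of arbitrary order. Section \ref{sec-rate} compares them with general stationary linear schemes. Section \ref{sec-main} proves the capacity formula, Section \ref{sec-explicit} evaluates it, and Section \ref{sec-effect} examines the gain from feedback.

\section{Notation and Terminologies}\label{sec-not}
We write $\CC=\{\re s>0\}$ and $dm=d\omega/2\pi$, and $\hat f$ for the Laplace transform of $f$. In an integral against $dm$, a function on $\CC$ stands for its boundary value at $i\omega$. A function $G$ is \emph{real} if $G(\bar s)=\overline{G(s)}$. The Hardy space $\HH^2$ consists of the Laplace transforms of functions in $L^2(0,\infty)$. Its inner product is $\langle F,G\rangle=\int F\overline G\,dm$, and $\langle F,(s+\bar a)^{-1}\rangle=F(a)$ for $a\in\CC$. The bounded analytic functions on $\CC$ form $\HH^\infty$.

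The \emph{outer} (minimum-phase) \emph{factor} of $S$ is
\begin{equation}\label{outer}
H(s)=\exp\left(\int\frac{s}{s^2+\omega^2}\log S(\omega)\,dm\right).
\end{equation}
It is real and zero-free, and $|H(i\omega)|^2=S(\omega)$ a.e. Outer factors of other even functions satisfying (\ref{PW}) are defined in the same way. We use the inner--outer factorization and two further classical facts (see \cite{Garnett,Nikolski}).
\begin{itemize}
\item \emph{Smirnov's theorem.} The Smirnov class is an algebra that contains $\HH^2$, $\HH^\infty$, and all outer functions and their reciprocals. A member with boundary values in $L^2$ (or $L^\infty$) belongs to $\HH^2$ (or $\HH^\infty$), with the same norm.
\item \emph{The Beurling--Lax theorem.} If $O\in\HH^2$ is outer, the functions $e^{-ts}O(s)$, $t\ge0$, span a dense subspace of $\HH^2$. This applies to $O=H/(1+s)$.
\end{itemize}

A \emph{Schur function} here means a real $\theta\in\HH^\infty$ with $|\theta|\le1$. Its \emph{rate} is
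$$
R(\theta)=\int\re(1-\theta)\,dm\in[0,\infty].
$$
By the Poisson formula,
\begin{equation}\label{julia}
\frac x2\big(1-\theta(x)\big)=\int\frac{x^2}{x^2+\omega^2}\re(1-\theta)\,dm\ \uparrow\ R(\theta)\qquad\text{as }x\uparrow\infty.
\end{equation}
Thus $R$ is lower semicontinuous under pointwise convergence on $\CC$. Also, $R(\theta)=\lim_{x\to\infty}-\frac x2\log\theta(x)$ whenever this limit is finite.

We need the following formula for the white noise channel.
\begin{lem}[\cite{KZZ}; see also {\cite[Chapter 6]{IharaBook}}]\label{kzz}
Let $\xi$ be independent of a standard Brownian motion $B$. Let $\widetilde Y(t)=\int_0^tU(u)du+B(t)$, where $U$ is adapted to $\sigma(\xi,B_0^t)$, is a causal functional of $(\xi,\widetilde Y)$, and has $\int_0^T\E[U^2(t)]dt<\infty$. Then
$$
I(\xi;\widetilde Y_0^T)=\frac12\int_0^T\E\big|U(t)-\E[U(t)\mid\widetilde Y_0^t]\big|^2dt.
$$
\end{lem}

\section{Continuous-Time SK Coding}\label{sec-sk}
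Let $\BB$ be the set of finite Blaschke products
$$
\theta(s)=\prod_{j=1}^n\frac{s-s_j}{s+\bar s_j},\qquad n\ge0,\quad s_j\in\CC,
$$
whose zeros, counted with multiplicity, are invariant under conjugation. By (\ref{julia}), $R(\theta)=\sum_j\re s_j$.

Let $G$ be real and analytic on $\CC$. Call $Q\in\HH^2$ \emph{admissible} for $(G,\theta)$ if $(G+Q)/\theta$ is analytic on $\CC$. The admissible functions form a coset of $\theta\HH^2$. Exactly one of them, denoted by $Q_\theta$, is orthogonal to $\theta\HH^2$. It is real and has the least norm. Put
$$
\Pi_G(\theta)=\|Q_\theta\|^2,\qquad G_\theta=(G+Q_\theta)/\theta.
$$
When $G$ is not mentioned, it is understood to be $H$.

\begin{lem}\label{basic}
Let $\theta,\beta\in\BB$.
\begin{itemize}
\item[(1)] If the zeros of $\theta$ are simple, then $\Pi_G(\theta)=v^*\Gamma^{-1}v$, where $v_j=G(s_j)$ and $\Gamma_{jk}=(s_j+\bar s_k)^{-1}$. In particular, if the zeros are one nonreal pair $s,\bar s$, then
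\begin{equation}\label{pair}
\Pi_G(\theta)\le\frac{4\,|G(s)|^2\re s}{1-\re s/|s|}.
\end{equation}
\item[(2)] $\Pi_G(\theta\beta)=\Pi_G(\theta)+\Pi_{G_\theta}(\beta)$.
\item[(3)] $1-\theta$ is orthogonal to $\theta\HH^2$, and $\Pi_1(\theta)=\|1-\theta\|^2=2R(\theta)$.
\end{itemize}
\end{lem}
\begin{proof}
(1) We have $Q_\theta=-\sum_kc_k/(s+\bar s_k)$ with $\Gamma c=v$, so $\|Q_\theta\|^2=c^*\Gamma c$. For a pair, the least eigenvalue of $\Gamma$ is $1/(2\re s)-1/(2|s|)$.

(2) The functions admissible for $(G,\theta\beta)$ are the orthogonal sums $Q_\theta+\theta D$ with $D$ admissible for $(G_\theta,\beta)$.

(3) On the imaginary axis, $\bar\theta(1-\theta)=\overline{\theta-1}$, which is orthogonal to $\HH^2$. Hence $Q_\theta=\theta-1$ when $G=1$. Finally, $|1-\theta|^2=2\re(1-\theta)$ on the axis.
\end{proof}

The quantity in the abstract is therefore
\begin{equation}\label{csk}
C_{SK}(P)=\sup\{R(\theta):\ \theta\in\BB\text{ has simple zeros},\ \Pi(\theta)\le P\}.
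\end{equation}

Let $\KK$ be the set of Laplace transforms of real functions in $C_c^\infty(0,\infty)$. The next lemma is proved in Appendix \ref{app-dense}.
\begin{lem}\label{dense}
The set $\{KH:K\in\KK\}$ is dense among the real functions in $\HH^2$. If $\theta\in\BB$ and $\Pi(\theta)<P$, there is $K\in\KK$ such that $(1+K)/\theta$ is analytic on $\CC$ and $\int|K|^2S\,dm<P$.
\end{lem}

Given such $\theta$ and $K=\hat k$, the \emph{SK scheme of order $n$} maps the message to a real solution $\Theta$ of $\prod_j(d/dt-s_j)\Theta=0$ and transmits
\begin{equation}\label{scheme}
X(t)=\Theta(t)+\int_0^tk(t-u)dY^*(u),\qquad Y^*(t)=\int_0^t\Theta(u)du+Z(t).
\end{equation}
The output is $Y=Y^*+k*Y^*$. This Volterra equation determines $Y^*$ causally from $Y$, so (\ref{scheme}) is a valid feedback encoder. For $n=1$ we have $\Theta(t)=\Theta(0)e^{rt}$, a time-invariant counterpart of the scheme in \cite{SHS}.

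The idea of carrying the message in unstable modes that the feedback loop cancels is due to Elia \cite{Elia}. Minimum-norm problems like the one defining $\Pi$ also arise in linear stabilization over colored noise channels \cite{RBM}.

\section{Mutual Information Rate}\label{sec-rate}
A \emph{pair} $(Q,V)$ consists of a real $Q\in\HH^2$ and an even integrable function $V\ge0$. Its \emph{power} is $\|Q\|^2+\int V\,dm$. It models an input obtained by passing the noise innovations through the filter $Q$ and adding an independent signal with spectrum $V$. If $S_Y=|H+Q|^2+V$ satisfies (\ref{PW}), we let $F$ be its outer factor and set
$$
\theta_{Q,V}=(H+Q)/F.
$$
This is a Schur function by Smirnov's theorem. Its rate will play the role of the mutual information rate.

The next theorem shows that SK schemes do as well as pairs. In discrete time, the component $V$ was removed in \cite{SXH} by approximating a Schur function with Blaschke products and applying Beurling's theorem. We use the same device. Here the rate is read off at the boundary point $\infty$ and $S$ is in general not integrable, so the approximation must also be controlled at high frequencies.

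\begin{thm}\label{approx}
Let $(Q,V)$ be a pair with power less than $P$.
\begin{itemize}
\item[(1)] If $Q=KH$ with $K\in\KK$ and $V$ has compact support, then
\begin{equation}\label{nice}
R(\theta_{Q,V})=\frac12\int\log\left(|1+K|^2+\frac VS\right)dm\le C_{SK}(P).
\end{equation}
\item[(2)] If $V(\omega)\ge\delta/(1+\omega^2)$ for some $\delta>0$, then $R(\theta_{Q,V})\le C_{SK}(P)$.
\end{itemize}
\end{thm}

\begin{proof}
(1) Write $\theta=\theta_{Q,V}$, and let $V$ vanish outside $[-N,N]$. The function $K$ is entire and decays faster than any power of $|s|$ in the closed half-plane. Hence $\log(S_Y/S)$ is integrable. By (\ref{outer}), for large $x$,
$$
-\frac x2\log\theta(x)=-\frac x2\log(1+K(x))+\frac12\int\frac{x^2}{x^2+\omega^2}\log\frac{S_Y}S\,dm.
$$
Letting $x\to\infty$ gives the equality in (\ref{nice}).

Since $1+K$ is entire and tends to $1$ at infinity in the closed half-plane, its inner factor is some $\theta_0\in\BB$. Therefore $\theta=\theta_0\beta$, where
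$$
\beta(s)=\exp\left(-\int\frac{\ell(\omega)}{s-i\omega}\,dm\right),\qquad\ell=\log\left(1+\frac V{|H+Q|^2}\right).
$$
The function $\ell$ is nonnegative, even, integrable and supported in $[-N,N]$. Put $L=\int\ell\,dm$.

If $L=0$, set $\beta_n=1$. Otherwise, cut $[-N,N]$ symmetrically into $2n$ intervals of equal $\ell\,dm$-mass, with midpoints $\omega_j$, and set
$$
\beta_n(s)=\prod_{j=1}^{2n}\frac{s-i\omega_j-\epsilon_n}{s-i\omega_j+\epsilon_n}\in\BB,\qquad\epsilon_n=\frac L{4n}.
$$
For fixed $s\in\CC$, the logarithm of the $j$th factor is $-2\epsilon_n/(s-i\omega_j)+O(\epsilon_n^3)$. The measures with mass $2\epsilon_n$ at each $\omega_j$ converge weakly to $\ell\,dm$. Hence $\beta_n\to\beta$ on $\CC$. Moreover, for $|\omega|>N$, both $|1-\beta_n(i\omega)|$ and $|1-\beta(i\omega)|$ are at most $L/(|\omega|-N)$.

Now move the zeros of $\theta_0$ in the product $\theta_0\beta_n$ by amounts tending to zero, so as to obtain $\theta_n\in\BB$ with simple zeros. Then $\theta_n\to\theta$ on $\CC$, and
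\begin{equation}\label{tail}
|\theta_n(i\omega)-\theta(i\omega)|\le\frac C{1+|\omega|}
\end{equation}
with $C$ independent of $n$. Being uniformly bounded, the boundary values of $\theta_n$ converge weak-$*$ to those of $\theta$. Consequently
$$
|\theta_n-\theta|^2=1+|\theta|^2-2\re(\theta_n\bar\theta)\to1-|\theta|^2\qquad\text{weak-$*$ in }L^\infty.
$$

Let $D_n=F(\theta_n-\theta)$. Since $S_Y/(1+\omega^2)$ is integrable, (\ref{tail}) shows that $D_n\in\HH^2$ and that the tails of $\int|D_n|^2dm$ are uniformly small. So
$$
\|D_n\|^2\to\int S_Y(1-|\theta|^2)\,dm=\int V\,dm.
$$
Also $D_n\to0$ pointwise on $\CC$, hence weakly in $\HH^2$. The function $Q+D_n=F\theta_n-H$ is admissible for $\theta_n$, so
$$
\limsup_n\Pi(\theta_n)\le\lim_n\|Q+D_n\|^2=\|Q\|^2+\int V\,dm<P.
$$
By lower semicontinuity, $R(\theta)\le\liminf_nR(\theta_n)\le C_{SK}(P)$.

(2) Suppose first that $Q=KH$ with $K\in\KK$, and let $V_N=V1_{[-N,N]}$. The function $\log(|H+Q|^2+V_N)$ lies between $\log|H+Q|^2$ and $\log S_Y$. Dominated convergence in (\ref{outer}) gives $\theta_{Q,V_N}\to\theta_{Q,V}$ on $\CC$. The claim follows from (1) and lower semicontinuity.

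For general $Q$, Lemma \ref{dense} provides $Q_n=K_nH\to Q$ in $\HH^2$. The pairs $(Q_n,V)$ eventually have power less than $P$. Their outer factors $F_n$ satisfy $\big||F_n|-|F|\big|\le|Q_n-Q|$ and $|F_n|,|F|\ge\sqrt V$ on the axis. Hence
$$
\int\frac{\big|\log|F_n|-\log|F|\big|}{1+\omega^2}\,dm\le\int\frac{|Q_n-Q|}{\sqrt{\delta(1+\omega^2)}}\,dm\to0.
$$
Thus $\theta_{Q_n,V}\to\theta_{Q,V}$ on $\CC$, and lower semicontinuity applies again.
\end{proof}

\begin{co}\label{finite}
Suppose that $C_{SK}(P)<\infty$ for some $P>0$. Then there is $c_0>0$ such that the set $J=\{S<c_0\}$ has finite measure and $\int_J\log(c_0/S)\,dm<\infty$. Moreover, $1/H$ is bounded on $\{\re s\ge1\}$.
\end{co}
\begin{proof}
Let $J'\subset J$ be bounded and symmetric, with $m(J')\le P/(2c_0)$. Applying (\ref{nice}) with $K=0$ and $V=c_01_{J'}$ gives
$$
\frac{\log2}2\,m(J')\le\frac12\int_{J'}\log\left(1+\frac{c_0}S\right)dm\le C_{SK}(P).
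$$
For small $c_0$ this rules out $m(J')=P/(2c_0)$, so $m(J)\le P/(2c_0)$. Letting $J'\uparrow J$ proves the integrability. Finally, the Poisson formula gives $\log|H(s)|^2\ge\log c_0-2\int_J\log(c_0/S)\,dm$ for $\re s\ge1$.
\end{proof}

\section{Feedback Capacity}\label{sec-main}
We can now state the main result, in which the value $+\infty$ is allowed.

\begin{thm}\label{main}
For the channel (\ref{channel}) and every $P>0$,
\begin{equation}\label{formula}
C_{fb}(P)=C_{SK}(P)=\sup\left\{\int\log|1+K|\,dm:\ K\in\KK,\ \int|K|^2S\,dm\le P\right\}.
\end{equation}
Moreover, $C_{fb}$ is concave, and $R(\theta)\le C_{fb}(P)$ for every $\theta\in\BB$ with $\Pi(\theta)\le P$.
\end{thm}

\subsection{Proof of the Converse Part}
\begin{lem}\label{converse}
Every $(M,T)$ feedback code with power $P$ satisfies $I(W;Y_0^T)\le TC_{SK}(P')$ for all $P'>P$.
\end{lem}

\begin{proof}
We may assume $C_{SK}(P')<\infty$, so that Corollary \ref{finite} applies. Extend $X$ by zero beyond $T$.

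\textbf{Step 1.} We reduce to a white noise channel. Since $H/(1+s)\in\HH^2$, the function $H(s)/s$ is the Laplace transform of a locally square-integrable function $h$ that vanishes on $(-\infty,0)$. The performance of the code depends only on the law of $Z$. We may therefore take
$$
Z(t)=\int_{\mathbb R}\big[h(t-u)-h(-u)\big]dB(u)
$$
with $B$ a two-sided Brownian motion independent of $W$. By Plancherel's theorem, this process has spectral density $S$.

Define $U$ by $\hat U=\hat X/H$ on $\{\re s>1\}$. As $1/H$ is bounded and analytic there, the map $X\mapsto U$ is causal and is bounded on $L^2(e^{-2t}dt)$. Put $\widetilde Y(t)=\int_0^tU(u)du+B(t)$. Since $(h*U)(t)=\int_0^tX(u)du$, we have
$$
Y(t)=\int_{-\infty}^0\big[h(t-u)-h(-u)\big]dB(u)+\int_0^th(t-u)d\widetilde Y(u).
$$
Let $B^-=\{B(u);u\le0\}$ and $\xi=(W,B^-)$. Then $Y_0^t$ is a function of $(B^-,\widetilde Y_0^t)$, so $U$ is a causal functional of $(\xi,\widetilde Y)$. Since $W$ and $B^-$ are independent,
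$$
I(W;Y_0^T)\le I(W;\widetilde Y_0^T\mid B^-)\le I(\xi;\widetilde Y_0^T).
$$
The conditional mean in Lemma \ref{kzz} minimizes the mean-square error. Hence, for every real $a\in L^2(0,\infty)$,
\begin{equation}\label{mmse}
I(W;Y_0^T)\le\frac12\int_0^T\E\left|U(t)-\int_0^ta(t-u)d\widetilde Y(u)\right|^2dt.
\end{equation}

\textbf{Step 2.} We attach a pair to the code. Let $\zeta(s)=\int_0^Te^{-st}dB(t)$, and define on the imaginary axis
$$
Q=\frac1T\E\big[\hat X\,\overline\zeta\,\big],\qquad V_0=\frac1T\E\big|\hat X-Q\zeta\big|^2.
$$
Since $\E|\zeta|^2=T$, the variables $\hat X-Q\zeta$ and $\zeta$ are orthogonal at each frequency. Therefore
$$
\int(|Q|^2+V_0)\,dm=\frac1T\int\E|\hat X|^2dm\le P.
$$

To see that $Q$ is causal, let $\int_0^Tx(t,u)dB(u)$ be the orthogonal projection of $X(t)$ onto the Wiener integrals over $[0,T]$. Then $x\in L^2([0,T]^2)$, and $x(t,u)=0$ for $u>t$ because $X$ is adapted. Thus $Q$ is the transform of the real function $q(\tau)=\frac1T\int_\tau^Tx(t,t-\tau)dt$, supported in $[0,T]$. So $Q$ is a real element of $\HH^2$.

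The set $J_1=\{|H+Q|^2<c_0/4\}$ lies in $J\cup\{|Q|^2>c_0/4\}$ and so has finite measure. Put
$$
V=V_0+\delta1_{J_1}+\frac\delta{1+\omega^2},
$$
with $\delta\in(0,c_0/4)$ so small that $(Q,V)$ has power less than $P'$. Let $F$ and $\theta=\theta_{Q,V}$ be as in Section \ref{sec-rate}. Then $|F|^2\ge\delta$, so $1/F\in\HH^\infty$.

\textbf{Step 3.} We show that the outer function $G=H/F$ satisfies $G-1\in\HH^2$. Let $\varphi=(|Q|^2+V)^{1/2}\in L^2$. The triangle inequality gives $\big||F|-|H|\big|\le\varphi$, so $|G|-1\in L^2$.

Where $|G|\ge1/2$, we have $\big|\log|G|\big|\le2\big||G|-1\big|$. The remaining set has finite measure. On it, $\big|\log|G|\big|\le\log(1+\varphi/\sqrt S)$, which is integrable there by Corollary \ref{finite}. Hence $\log|G|\in L^1+L^2$.

By (\ref{outer}), $\arg G$ is, up to sign, the Hilbert transform of $\log|G|$. That transform maps $L^2$ into $L^2$ and $L^1$ into weak $L^1$, so $\min(|\arg G|,2)\in L^2$. Therefore
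$$
|G-1|\le\big||G|-1\big|+\min(|\arg G|,2)\in L^2,
$$
and Smirnov's theorem proves the claim.

\textbf{Step 4.} We apply (\ref{mmse}) with $\hat a=1-G$. The error in (\ref{mmse}) is the restriction to $[0,T]$ of
$$
e(t)=(U-a*U)(t)-\int_0^{\min(t,T)}a(t-u)dB(u),\qquad t\ge0.
$$
The first term has transform $G\hat X/H=\hat X/F\in\HH^2$. Thus
$$
\hat e=\frac{\hat X}F+(G-1)\zeta=(\theta-1)\zeta+\frac{\hat X-Q\zeta}F.
$$
We use Plancherel's theorem, the orthogonality from Step 2, and $V_0/|F|^2\le V/|F|^2=1-|\theta|^2$. They give
$$
\frac2TI(W;Y_0^T)\le\frac1T\int\E|\hat e|^2dm\le\int\big(|\theta-1|^2+1-|\theta|^2\big)dm=2R(\theta).
$$
By Theorem \ref{approx}(2), $R(\theta)\le C_{SK}(P')$.
\end{proof}

Fano's inequality now yields
\begin{equation}\label{upper}
C_{fb}(P)\le C_{SK}(P')\qquad\text{for all }P'>P.
\end{equation}

\subsection{Proof of the Achievability Part}
\begin{lem}\label{achieve}
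If $\theta\in\BB$ and $\Pi(\theta)<P$, then $R(\theta)\le C_{fb}(P)$.
\end{lem}
\begin{proof}
Let $\theta$ have $n\ge1$ zeros. Take $K=\hat k$ from Lemma \ref{dense}, with $k$ supported in $(0,t_0)$, and use the scheme (\ref{scheme}). The vector $\mathbf a(t)=(\Theta,\Theta',\dots,\Theta^{(n-1)})(t)$ equals $e^{\Lambda t}\mathbf a(0)$, where $\Lambda$ is a real matrix with eigenvalues $s_1,\dots,s_n$.

Fix $0<\epsilon<\min_j\re s_j$. Let $\mathbf a(0)$ range over the points of the lattice $e^{\epsilon T}e^{-\Lambda T}\mathbb Z^n$ in the unit ball. The cells of this lattice have volume $e^{-(R(\theta)-n\epsilon)T}$, and their diameter tends to zero. So the number of messages is asymptotic to a positive constant times $e^{(R(\theta)-n\epsilon)T}$.

Since $1+K$ vanishes at the zeros of $\theta$ with multiplicity, $\Theta(t)+\int_0^{t_0}k(u)\Theta(t-u)du=0$. For $t\ge t_0$ we thus have $X(t)=\int k(t-u)dZ(u)$, and $\E[X^2(t)]=\int|K|^2S\,dm<P$. On $[0,t_0]$, $\E[X^2(t)]$ is bounded uniformly in $T$ and in the message. The power constraint therefore holds for large $T$.

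The decoder computes $Y^*(T)-Y^*(T-t)$ for $0\le t\le1$. The signal part of this path is an injective linear function of $\mathbf a(T)$ that does not depend on $T$. The law of the noise part does not depend on $T$ either. So finitely many samples give a linear estimate of $\mathbf a(T)$ whose error has a fixed Gaussian law. Since $\mathbf a(T)\in e^{\epsilon T}\mathbb Z^n$, rounding recovers it with probability tending to one. Letting $\epsilon\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $Z$ has stationary increments, two codes can be used one after the other, with error probability at most the sum of theirs. Hence $C_{fb}$ is concave on $(0,\infty)$. It is therefore either identically infinite, or finite and continuous. For $0<P_1<P<P_2$, (\ref{upper}) and Lemma \ref{achieve} give
$$
C_{fb}(P_1)\le C_{SK}(P)\le C_{fb}(P_2).
$$
Continuity gives the first equality in (\ref{formula}), and with Lemma \ref{achieve} it gives the last assertion.

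For $K\in\KK$, let $\theta_0\in\BB$ be the inner factor of $1+K$. Then $\Pi(\theta_0)\le\|KH\|^2$, and (\ref{nice}) with $V=0$ reads $R(\theta_0)=\int\log|1+K|\,dm$. So the last supremum in (\ref{formula}) is at most $C_{fb}(P)$. By Lemma \ref{dense}, it is at least $C_{SK}(P_1)$ for every $P_1<P$.
\end{proof}

\begin{remark}\label{rem-PW}
If (\ref{PW}) fails, the outer factor of $S+\epsilon$ tends to zero pointwise as $\epsilon\to0$. Given $r,P>0$, Lemma \ref{dense} applied to $S+\epsilon$ then supplies $K$ with $K(r)=-1$ and $\int|K|^2S\,dm<P$. The code above achieves every rate below $r$, so $C_{fb}(P)=\infty$.
\end{remark}

\section{Explicit Formulas}\label{sec-explicit}
\subsection{First-Order Schemes}
For $r>0$, let $\theta_r=(s-r)/(s+r)$. Its rate is $r$, its admissible function of least norm is $Q_r=-2rH(r)/(s+r)$, and its power is $p(r)=\Pi(\theta_r)=2rH(r)^2$. Define
$$
H_r(s)=\frac{H(s)+Q_r(s)}{\theta_r(s)}=H(s)+2r\,\frac{H(s)-H(r)}{s-r},\qquad\mu_r=H(r)H_r(r)=\frac{p'(r)}2.
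$$
The following criterion is a continuous-time relative of Kim's optimality conditions \cite{Kim}.

\begin{thm}\label{criterion}
For $r>0$, we have $C_{fb}(2rH(r)^2)=r$ if and only if
\begin{equation}\label{crit}
\inf_{s\in\CC}|H_r(s)|^2\ge\mu_r>0.
\end{equation}
\end{thm}

\begin{proof}
Assume (\ref{crit}). Let $\theta\in\BB$, and write $Q_\theta=Q_r+D$. The function
$$
\frac{H+Q_\theta}{H_r}-1=\frac D{H_r}-\frac{2r}{s+r}
$$
lies in $\HH^2$ and is admissible for $(1,\theta)$. By Lemma \ref{basic}(3),
$$
2R(\theta)\le2r-\frac{4rD(r)}{H_r(r)}+\frac{\|D\|^2}{\mu_r}.
$$
On the other hand, $\Pi(\theta)=p(r)-4rH(r)D(r)+\|D\|^2$. Together these give
\begin{equation}\label{tangent}
2\mu_r\big(R(\theta)-r\big)\le\Pi(\theta)-p(r).
\end{equation}
Hence $C_{fb}(p(r))=r$ by Theorem \ref{main}.

Conversely, assume $C_{fb}(p(r))=r$. Let $\gamma\ge0$ be the slope of a supporting line of $C_{fb}$ at $p(r)$. By Theorem \ref{main}, $R(\theta)-r\le\gamma(\Pi(\theta)-p(r))$ for all nonconstant $\theta\in\BB$. Taking $\theta=\theta_x$ and differentiating at $x=r$ gives $2\gamma\mu_r=1$. So $\mu_r>0$ and (\ref{tangent}) holds.

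Apply (\ref{tangent}) to $\theta_r\beta$. By Lemma \ref{basic}(2), $\Pi_{H_r}(\beta)\ge2\mu_rR(\beta)$ for all $\beta\in\BB$. Choosing $\beta$ with one real zero, or with one nonreal pair as in (\ref{pair}), we obtain
\begin{equation}\label{sector}
H_r(x)^2\ge\mu_r\quad(x>0),\qquad|H_r(s)|^2\ge\mu_r(1-\cos\arg s)\quad(s\in\CC).
\end{equation}
Thus $H_r$ has no zeros. The harmonic function $w=\log(\mu_r/|H_r|^2)$ is at most $\psi(\arg s)$, where $\psi(t)=-\log(1-\cos t)$ is nonnegative and integrable on $(-\pi/2,\pi/2)$. This bounds $w$ from above for $|\arg s|\ge\pi/4$. For $|\arg s|<\pi/4$, averaging over the disc with center $s$ and radius $|s|/2$ gives $w(s)\le\frac8\pi\int\psi(t)dt$. So $1/H_r\in\HH^\infty$. By (\ref{sector}), its boundary values have modulus at most $\mu_r^{-1/2}$, and (\ref{crit}) follows.
\end{proof}

\begin{thm}\label{closed}
Suppose that $S\not\equiv0$ has the form
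\begin{equation}\label{cone}
S(\omega)=\sigma_0+\int_{(0,\infty)}\frac{\omega^2}{\omega^2+t^2}\,d\sigma(t),
\end{equation}
where $\sigma_0\ge0$ and $\sigma$ is a positive measure with $\int(1+t)^{-1}d\sigma(t)<\infty$. Then, for every $P>0$, $C_{fb}(P)$ is the unique positive root of
$$
2xH(x)^2=P.
$$
\end{thm}

\begin{proof}
The condition on $\sigma$ makes $S/(1+\omega^2)$ integrable. Condition (\ref{PW}) holds because $S$ is at least a positive multiple of $\omega^2/(1+\omega^2)$. Since $S$ is nondecreasing in $|\omega|$, the substitution $\omega=xu$ in (\ref{outer}) shows that $H(x)$ is nondecreasing for $x>0$. So $p$ is an increasing bijection of $(0,\infty)$, and $H_r(r)\ge H(r)>0$. By the arithmetic--geometric mean inequality, (\ref{crit}) will follow from
\begin{equation}\label{linear}
\re H_r(s)\ge\frac{H(r)+H_r(r)}2=H(r)+rH'(r),\qquad s\in\CC.
\end{equation}

Unlike (\ref{crit}), this inequality is linear in $H$. It holds for $H=1$. For $H=s/(s+t)$, we have
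$$
H_r(s)=1-\frac{t-r}{t+r}\cdot\frac t{s+t},\qquad0<\re\frac t{s+t}<1,
$$
and so
$$
\re H_r(s)\ge\min\left(1,\frac{2r}{t+r}\right)\ge\frac{r(r+2t)}{(t+r)^2}=H(r)+rH'(r).
$$
Hence (\ref{linear}) holds for all nonnegative combinations of these functions.

Suppose that $\sigma$ consists of finitely many atoms $t_1<\dots<t_n$. As a rational function of $\omega^2$, $S$ has degree $n$, increases between its poles $-t_j^2$, and is nonnegative at $0$. Its zeros $-a_j^2$ therefore satisfy $0\le a_1<t_1<\dots<a_n<t_n$. Thus $H$ is a positive multiple of $\prod_j(s+a_j)/(s+t_j)$. By this interlacing, all residues of $H(s)/s$ are nonnegative. So $H$ is a nonnegative combination of $1$ and the functions $s/(s+t_j)$, and (\ref{linear}) holds.

For general $\sigma$, restrict it to $[1/n,n]$ and round $t$ up to a multiple of $2^{-n}$. The resulting spectra increase to $S$. By dominated convergence in (\ref{outer}), their outer factors converge to $H$ locally uniformly, and (\ref{linear}) passes to the limit.
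\end{proof}

Condition (\ref{cone}) says that $S$ is a complete Bernstein function of $\omega^2$. The interlacing step is a case of the known fact that outer factors inherit this property \cite{Kwasnicki}.

\begin{example}
Let $S(\omega)=\prod_{j=1}^n(\omega^2+a_j^2)/(\omega^2+\kappa_j^2)$, where $0\le a_1<\kappa_1<\dots<a_n<\kappa_n$. Partial fractions put $S$ in the form (\ref{cone}). So $C_{fb}(P)$ is the unique positive root of
$$
P\prod_{j=1}^n(x+\kappa_j)^2=2x\prod_{j=1}^n(x+a_j)^2.
$$
The case $n=1$ is \cite[Theorem 5.1(2)]{SHS}.
\end{example}

\begin{example}
Standard fractional Brownian motion with Hurst index $\nu<1/2$ has $S(\omega)=c_\nu|\omega|^{1-2\nu}$, where $c_\nu=\Gamma(2\nu+1)\sin\pi\nu$. This is (\ref{cone}) with $\sigma_0=0$ and $d\sigma$ proportional to $t^{-2\nu}dt$. Here $H(x)^2=c_\nu x^{1-2\nu}$, which proves (\ref{fbm}).
\end{example}

\begin{example}\label{counter}
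The spectrum $S(\omega)=\omega^4/(1+\omega^2)^2$ is bounded and increasing on $[0,\infty)$, and $H=s^2/(s+1)^2$. With $\rho=r/(r+1)$,
$$
H_r(s)=\frac{s^2+2\rho(1+\rho)s+2\rho^2}{(s+1)^2},\qquad\mu_r=\rho^4(5-4\rho)\in(0,1).
$$
Thus $1/H_r\in\HH^\infty$, and
$$
(1+\omega^2)^2\big(|H_r(i\omega)|^2-\mu_r\big)=(1-\mu_r)\omega^4+2\rho^3(4-3\rho+4\rho^2)\omega^2+\rho^4(4\rho-1).
$$
So (\ref{crit}) holds exactly when $\rho\ge1/4$, that is, $r\ge1/3$. The first-order scheme (\ref{scheme}) is therefore optimal for $P\ge p(1/3)=1/384$ and strictly suboptimal for $P<1/384$. We make no claim about scalar schemes with arbitrary time-varying gains.
\end{example}

\subsection{Rational Spectra}
A rational spectral density is bounded, because $S/(1+\omega^2)$ is integrable. If $S(\infty)=0$, the capacity is infinite by Corollary \ref{finite} and Theorem \ref{main}. Otherwise we may rescale so that $S(\infty)=1$, and write
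\begin{equation}\label{realization}
H(s)=1+c^\top(sI-A)^{-1}b,
\end{equation}
where $b,c\in\mathbb R^n$ and the eigenvalues of $A\in\mathbb R^{n\times n}$ have negative real parts. The next theorem, proved in Appendix \ref{app-sdp}, is the continuous-time counterpart of the programs in \cite{Gattami,SKH}. Zeros of $S$ on the real line are allowed.

\begin{thm}\label{sdp}
If $H$ has the form (\ref{realization}), then $C_{fb}(P)$ is the maximum of
$$
\tfrac12\big(P+2c^\top\gamma+c^\top\Sigma c\big)
$$
over symmetric $\Sigma\in\mathbb R^{n\times n}$ and $\gamma\in\mathbb R^n$ satisfying
$$
\begin{pmatrix}\Sigma&\gamma\\\gamma^\top&P\end{pmatrix}\succeq0,\qquad
\begin{pmatrix}A\Sigma+\Sigma A^\top+bb^\top&b+\Sigma c+\gamma\\(b+\Sigma c+\gamma)^\top&1\end{pmatrix}\succeq0.
$$
It is also the maximum of $R(\theta)+\frac12(P-\Pi(\theta))$ over all $\theta\in\BB$ with at most $n$ zeros and $\Pi(\theta)\le P$.
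\end{thm}

\section{Effect of Feedback}\label{sec-effect}
It was shown in \cite{SHS} that the half-bit bound of \cite{CP} fails in continuous time. An additive bound does hold if its constant may depend on the spectrum.

\begin{thm}\label{additive}
For all $P,\mu>0$,
\begin{equation}\label{add}
C_{fb}(P)\le\frac P{2\mu}+\frac1\pi\int_{\mathbb R}\log^+\frac\mu{S(\omega)}\,d\omega.
\end{equation}
If $S\le\mu$ a.e.\ and the integral is finite, the difference between the two sides tends to zero as $P\to\infty$.
\end{thm}

\begin{proof}
By scaling, take $\mu=1$. We may assume that $d=\int\log^+(1/S)\,dm$ is finite. Let $H_0$ be the outer factor of $\min(S,1)$. Multiplying admissible functions by the Schur function $H_0/H$ shows that $\Pi_{H_0}\le\Pi_H$. So it suffices to treat $S\le1$. Then $H$ is a Schur function with $x\log H(x)\to-d$, and hence $R(H)=d/2$.

Let $\theta\in\BB$ and $u=1-\theta$. The function $Q_\theta+Hu=(H+Q_\theta)-\theta H$ lies in $\theta\HH^2$, so it is orthogonal to $u$. Since $|u|\le2$,
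$$
0\le\|Q_\theta+u\|^2=\Pi(\theta)-\|u\|^2+2\int|u|^2\re(1-H)\,dm\le\Pi(\theta)-2R(\theta)+8R(H).
$$
Thus $R(\theta)\le\Pi(\theta)/2+2d$, which gives (\ref{add}). For the last claim, note that $C_{fb}(p(x))\ge x$ and $p(x)=2x-4d+o(1)$ as $x\to\infty$.
\end{proof}

\begin{thm}\label{effect}
Suppose that $S(\omega)\to S_\infty\in(0,\infty]$ as $|\omega|\to\infty$.
\begin{itemize}
\item[(1)] If $S\ge S_\infty$ a.e., then $C_{nfb}(P)=C_{fb}(P)=P/(2S_\infty)$ for all $P>0$.
\item[(2)] Otherwise, $C_{nfb}(P)<C_{fb}(P)<\infty$ for all $P>0$.
\end{itemize}
\end{thm}

\begin{proof}
Taking $\mu<S_\infty$ in (\ref{add}) shows that $C_{fb}$ is finite. We next check that, if $S_\infty<\infty$,
\begin{equation}\label{orth}
C_{nfb}(P)\ge P/(2S_\infty).
\end{equation}
Fix $M$, $T$, $P'<P$ and a real $\phi\in C_c^\infty(0,T)$ of unit $L^2$ norm. Use the codewords $x_j(t)=\sqrt{2P'T}\phi(t)\cos(jNt)$, $1\le j\le M$. As $N\to\infty$, their Gram matrix tends to $P'TI$, and their Fourier transforms tend to zero locally uniformly. So the covariance matrix of the variables $\int x_jdZ$ tends to $S_\infty P'TI$. The error probability of the maximum-correlation decoder thus tends to that of $M$ orthogonal signals in white noise of density $S_\infty$. Orthogonal signals achieve every rate below $P'/(2S_\infty)$ \cite[Section 8.2]{Gallager}, which proves (\ref{orth}).

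(1) Combine (\ref{orth}) with (\ref{add}) for $\mu=S_\infty$.

(2) We perturb the water-filling solution, in the spirit of Ozarow's discrete-time result \cite{Ozarow}. Let $V_*=(\mu-S)^+$ and $P_*=\int V_*dm$. We can choose a finite $\mu>0$ such that either $\mu<S_\infty$ and $P_*=P$, or $\mu=S_\infty$ and $0<P_*\le P$. Put
$$
C_0=\frac12\int\log^+\frac\mu S\,dm+\frac{P-P_*}{2\mu}<\infty.
$$

For a code without feedback, $Q=0$ in the proof of Lemma \ref{converse}. That proof, with (\ref{outer}), (\ref{julia}) and $1-\theta(x)\le-\log\theta(x)$, gives
$$
\frac1TI(W;Y_0^T)\le\frac12\int\log\left(1+\frac VS\right)dm
$$
for some $V$ with $\int V\,dm<P'$, where $P'>P$ is arbitrary. Since $V_*$ maximizes $\log(1+V/S)-V/\mu$ pointwise, it follows that $C_{nfb}(P)\le C_0$.

Now let
$$
V_n=V_*1_{\{|\omega|\le n\}}+\frac{\pi(P-P_*)}n1_{\{n<|\omega|<2n\}}.
$$
Then $\int V_ndm\le P$ and $\frac12\int\log(1+V_n/S)\,dm\to C_0$. Also, $S/(S+V_n)\to w=1-V_*/\mu$ a.e. Fix $K=\hat k\in\KK$ and a small $\epsilon>0$. Apply (\ref{nice}) to $(\epsilon KH,V_n)$ and let $n\to\infty$. By dominated convergence and the continuity of $C_{fb}$,
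\begin{align*}
C_{fb}\big(P+\epsilon^2\|KH\|^2\big)&\ge C_0+\frac12\int\log\big(1+w(2\epsilon\re K+\epsilon^2|K|^2)\big)dm\\
&=C_0+\epsilon\int w\re K\,dm+O(\epsilon^2).
\end{align*}
Since $\int\re K\,dm=k(0)=0$,
$$
\int w\re K\,dm=-\frac1\mu\int_0^\infty k(t)\left(\int V_*(\omega)\cos\omega t\,dm\right)dt.
$$
The inner integral is positive for small $t$. A nonzero $k\le0$ supported near $0$ therefore makes this expression positive. As $C_{fb}$ is finite and concave, it is Lipschitz near $P$. Taking $\epsilon$ small, we conclude that $C_{fb}(P)>C_0$.
\end{proof}

\begin{remark}
Part (1) contains \cite[Theorem 5.1(1)]{SHS}. If $S_\infty=1$, then (\ref{add}) and (\ref{orth}) give
$$
C_{fb}(P)\le C_{nfb}(P)+\frac1\pi\int_{\mathbb R}\log^+\frac1{S(\omega)}\,d\omega
$$
for all $P$. For (\ref{arma11}) with $a<\kappa$, the last term equals $2(\kappa-a)$.
\end{remark}

\section{Concluding Remarks}
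SK schemes of finite order approach the feedback capacity of the channel (\ref{channel}) for every noise spectral density. Order one suffices for the spectra (\ref{cone}). For a rational spectrum of order $n$ with $S(\infty)>0$, Appendix \ref{app-sdp} shows that $n$ modes and one high-frequency pair suffice. Two questions remain open here.
\begin{itemize}
\item Which spectra satisfy (\ref{crit}) for every $r>0$? Theorem \ref{closed} gives a sufficient condition on $S$, and Example \ref{counter} shows that monotonicity is not one.
\item For which spectra and powers is the supremum in (\ref{csk}) attained?
\end{itemize}

\section*{Appendices}\appendix

\section{Proof of Lemma \ref{dense}}\label{app-dense}
Let $O=H/(1+s)$. For $K=\hat k\in\KK$, the function $KH$ is the product of $O$ and the transform of $k+k'$, so it lies in $\HH^2$. Suppose that a real $f\in\HH^2$ is orthogonal to every $KH$. The function $\phi(t)=\langle e^{-ts}O,f\rangle$ is bounded and continuous, and $\int_0^\infty(k+k')\phi\,dt=0$ for every $k$. Hence $\phi'=\phi$ on $(0,\infty)$, and boundedness forces $\phi=0$. The Beurling--Lax theorem gives $f=0$, which proves the density.

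The real functions admissible for $\theta$ form a closed affine subspace of finite codimension. A dense linear subspace meets such a subspace in a dense subset of it. So some admissible $KH$ has $\|KH\|^2<P$. Since $H$ has no zeros, $(1+K)/\theta$ is analytic. \qed

\section{Proof of Theorem \ref{sdp}}\label{app-sdp}
Write $\eta=b+\Sigma c+\gamma$ and $\mathcal R=A\Sigma+\Sigma A^\top+bb^\top-\eta\eta^\top$. The second constraint says that $\mathcal R\succeq0$. The feasible set contains $(0,0)$. It is compact, because the constraints imply $0\preceq\Sigma\preceq\int_0^\infty e^{At}bb^\top e^{A^\top t}dt$ and $\gamma\gamma^\top\preceq P\Sigma$. Let $C^*$ be the maximum of the program.

\textbf{Step 1.} We show that $C_{fb}(P)\le C^*$. Let $\theta\in\BB$ with $\Pi(\theta)\le P$, and write $1-\theta=u=\hat u_0$. Put
$$
\eta_0=b-\int_0^\infty u_0(t)e^{At}b\,dt=b-\langle(sI-A)^{-1}b,u\rangle.
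$$
In the time domain, the adjoint of multiplication by $\theta$ sends $f(t)$ to $f(t)-\int_0^\infty u_0(\tau)f(t+\tau)d\tau$. In particular, it sends $e^{At}b$ to $e^{At}\eta_0$. So the entrywise projection of $(sI-A)^{-1}b$ onto $\theta\HH^2$ is $\theta(sI-A)^{-1}\eta_0$. The remainder
\begin{equation}\label{evec}
\mathbf e=(sI-A)^{-1}(b-\theta\eta_0)
\end{equation}
is orthogonal to $\theta\HH^2$. Its Gram matrix is $\Sigma=\int_0^\infty e^{At}(bb^\top-\eta_0\eta_0^\top)e^{A^\top t}dt$, which satisfies $A\Sigma+\Sigma A^\top+bb^\top=\eta_0\eta_0^\top$.

Let $Q=-u-c^\top\mathbf e$. By (\ref{evec}),
\begin{equation}\label{adm}
H+Q=\theta\big(1+c^\top(sI-A)^{-1}\eta_0\big).
\end{equation}
Thus $Q$ is admissible and orthogonal to $\theta\HH^2$, that is, $Q=Q_\theta$. Put $\gamma=\langle\mathbf e,Q\rangle$. Since $\langle\mathbf e,u\rangle=b-\eta_0$, we have $\gamma=\eta_0-b-\Sigma c$. So $\eta=\eta_0$ and $\mathcal R=0$. The first constraint holds because the Gram matrix of $(\mathbf e,Q)$ is positive semidefinite and $\|Q\|^2\le P$. Finally,
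$$
2R(\theta)=\|Q+c^\top\mathbf e\|^2\le P+2c^\top\gamma+c^\top\Sigma c\le2C^*.
$$

\textbf{Step 2.} We find a maximizer with $\mathcal R=0$; compare the discrete-time reduction in \cite{SKH,FS}. Choose a maximizer for which $\operatorname{tr}\Sigma$ is largest. Keep $\gamma$ fixed and solve $d\Sigma/dt=\mathcal R$ for a short time. Then
$$
d\mathcal R/dt=(A-\eta c^\top)\mathcal R+\mathcal R(A-\eta c^\top)^\top,
$$
so $\mathcal R(t)$ is congruent to $\mathcal R(0)\succeq0$. Hence $\Sigma(t)$ is nondecreasing, remains feasible and remains optimal. The choice of $\Sigma$ forces $\mathcal R(0)=0$.

\textbf{Step 3.} We turn this maximizer into a Blaschke product. By the first constraint, $\gamma=\Sigma f$ for some $f$ with $f^\top\Sigma f\le P$. Put $g=c+f$, $d=\Sigma g=\eta-b$ and $N=A-\eta g^\top$. The equation $\mathcal R=0$ becomes
\begin{equation}\label{lyap}
N\Sigma+\Sigma N^\top+dd^\top=0.
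\end{equation}
Hence $\int_0^te^{N\tau}dd^\top e^{N^\top\tau}d\tau=\Sigma-e^{Nt}\Sigma e^{N^\top t}\preceq\Sigma$ for all $t\ge0$. So $\mathbf e=-(sI-N)^{-1}d$ has entries in $\HH^2$ and Gram matrix at most $\Sigma$.

Let $u=-g^\top\mathbf e=g^\top(sI-N)^{-1}\Sigma g$. By (\ref{lyap}), $dd^\top=(i\omega I-N)\Sigma+\Sigma(i\omega I-N)^*$. This gives $|u|^2=2\re u$ on the imaginary axis. Therefore $\theta=1-u$ belongs to $\BB$ and has at most $n$ zeros. By (\ref{julia}), $2R(\theta)=g^\top\Sigma g$.

Moreover, $(sI-A)\mathbf e=-d+\eta u=b-\theta\eta$. So (\ref{evec}) and (\ref{adm}) hold with $\eta_0=\eta$ and $Q=-u-c^\top\mathbf e=f^\top\mathbf e$. It follows that $\Pi(\theta)\le f^\top\Sigma f\le P$, and
$$
C^*=\tfrac12\big(P-f^\top\Sigma f+g^\top\Sigma g\big)\le R(\theta)+\tfrac12\big(P-\Pi(\theta)\big).
$$

\textbf{Step 4.} It remains to show that $R(\theta)+\frac12(P-\Pi(\theta))\le C_{fb}(P)$ for every $\theta\in\BB$ with $\Pi(\theta)\le P$. If $\Pi(\theta)=P$, this is part of Theorem \ref{main}. Otherwise take $0<4x<P-\Pi(\theta)$, and let $\beta\in\BB$ have the zeros $x\pm iy$. Since $H_\theta(\infty)=1$, Lemma \ref{basic}(2) and (\ref{pair}) give $\Pi(\theta\beta)<P$ for large $y$. Hence $C_{fb}(P)\ge R(\theta)+2x$. Letting $4x\uparrow P-\Pi(\theta)$ completes the proof. \qed

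\end{document}
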